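# Sturm global attractors without advection: Realization of all Morse meanders by reaction and diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider dissipative parabolic equations

$$u_t=u_{xx}+f(x,u,u_x)\tag{$*$}$$

on the unit interval, with Neumann boundary conditions and hyperbolic equilibria. Their global attractors are determined by a permutation of the equilibria. Fiedler and Rocha proved in 1999 that the permutations which occur are exactly the dissipative Morse meanders. Their construction uses the dependence of $f$ on $u_x$. Which permutations occur for pure reaction-diffusion equations, $f=f(x,u)$, has remained open.

We prove that all of them do. Hence every Sturm attractor of $(*)$ is orbit equivalent to the attractor of an equation without advection. The nonlinearity can be chosen polynomial. Alternatively, it can be chosen as $f=g(u)+h(x)$, with one and the same reaction term $g$ for all attractors.

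The proof is a recursion on meanders, which inserts zigzags and drags folds past each other. We carry out each step by a Hamiltonian flow which is quadratic in the momentum.

**Contents**

1. Introduction and main results
2. Admissible maps
3. Sturm permutations and fold words
4. Realization of fold words
5. Waves along a floor
6. Recursion of meanders
7. Discussion: suspensions and smaller classes

## 1 Introduction and main results

We study the scalar parabolic equation

$$u_t=u_{xx}+f(x,u,u_x),\qquad 0<x<1,\tag{1.1}$$

with Neumann conditions $u_x=0$ at $x=0,1$. Its equilibria $u=v(x)$ are the Neumann solutions of

$$0=v_{xx}+f(x,v,v_x).\tag{1.2}$$

We ask whether *advection*, i.e. the dependence of $f$ on $u_x$, adds anything to the variety of possible global dynamics.

Throughout, $f\in C^2$ is *dissipative* in the following explicit sense: $f(x,u,p)$ grows subquadratically in $p$, and

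$$u\,f(x,u,0)<0\quad\text{for large }|u|.\tag{1.3}$$

We also assume that all equilibria are hyperbolic. Then (1.1) has a compact global attractor $\mathcal A_f$, called a *Sturm attractor*. It consists of finitely many equilibria and of heteroclinic orbits between them. See [FiRo23a] for background.

Number the equilibria such that $v_1(0)<\dots<v_N(0)$. Fusco and Rocha [FuRo91] introduced the permutation $\sigma=\sigma_f\in S_N$ given by

$$v_{\sigma(1)}(1)<v_{\sigma(2)}(1)<\dots<v_{\sigma(N)}(1).\tag{1.4}$$

It can be found by shooting. Solve (1.2) with initial values $(v,v_x)=(s,0)$. The *shooting curve* $s\mapsto(v(1),v_x(1))$ meets the horizontal axis at the equilibria, and an intersection is transverse precisely if the equilibrium is hyperbolic. The permutation compares the order of the intersections along the curve with their order along the axis.

Conversely, let $\sigma\in S_N$ be any permutation with $N$ odd. Join the points $\sigma^{-1}(1),\dots,\sigma^{-1}(N)$ of the axis by semicircles, alternately above and below the axis, starting above. Then $\sigma$ is a *meander* if this path has no self-intersections. It is *dissipative* if $\sigma(1)=1$ and $\sigma(N)=N$. It is *Morse* if the numbers

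$$i_1=0,\qquad i_{j+1}=i_j+(-1)^{j+1}\operatorname{sign}\big(\sigma^{-1}(j+1)-\sigma^{-1}(j)\big)\tag{1.5}$$

are all nonnegative. Thus $i_j$ counts right turns minus left turns. Dissipative Morse meanders are called *Sturm permutations*.

Three results form the basis of the classification of Sturm attractors.

1. Every $\sigma_f$ is a Sturm permutation [FuRo91].
2. Every Sturm permutation is $\sigma_f$ for some $f=f(x,u,u_x)$ [FiRo99].
3. If $\sigma_f=\sigma_{\tilde f}$, then $\mathcal A_f$ and $\mathcal A_{\tilde f}$ are $C^0$ orbit equivalent [FiRo00].

Write $\mathrm{Sturm}(\cdots)$ for the set of permutations $\sigma_f$ which arise when $f$ depends on the listed arguments only. Then

$$\mathrm{Sturm}(u)\ \subseteq\ \mathrm{Sturm}(x,u)\ \subseteq\ \mathrm{Sturm}(x,u,u_x).\tag{1.6}$$

The class on the left was characterized by Fiedler, Rocha and Wolfrum [FiRoWo12]; see also the survey [RoFiLN25] on $x$-independent nonlinearities. It contains only involutions, by the symmetry $x\mapsto1-x$.

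The middle class belongs to reaction and diffusion in a heterogeneous medium. Particular equations of this type have long been studied, for example in [AnMPPe87]. As far as we know, the class itself has not been determined. Lappicy [La21, section 4] asks explicitly where it lies among the other classes.

The difficulty is visible in the phase plane $(v,v_x)$. A nonlinearity $f(x,u,u_x)$ can move each sheet of the shooting curve up or down, independently of the other sheets. A nonlinearity $f(x,u)$ gives the same acceleration to all points of a vertical line, and its flow preserves area. Nevertheless, the second inclusion in (1.6) is an equality.

**1.1 Theorem.** *For every Sturm permutation $\sigma$ there is a function $f=f(x,u)$ of class $C^\infty$, with $f=-u$ for large $|u|$, such that all Neumann equilibria of*

$$u_t=u_{xx}+f(x,u)\tag{1.7}$$

*are hyperbolic and $\sigma_f=\sigma$. In particular,*

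$$\mathrm{Sturm}(x,u)=\mathrm{Sturm}(x,u,u_x).\tag{1.8}$$

**1.2 Corollary.** *Every Sturm attractor of* (1.1) *is $C^0$ orbit equivalent to the global attractor of an $L^2$ gradient flow* (1.7). *The dissipative nonlinearity in* (1.7) *can be chosen to be a polynomial in $x$ and $u$.*

Our second theorem confines all dependence on $x$ to an additive source. The reaction term need not even depend on the attractor.

**1.3 Theorem.** *There is a single function $g\in C^\infty(\mathbb R)$, with $|g(u)+u|\le|u|/2$, which has the following property. For every Sturm permutation $\sigma$ there is a source $h\in C^\infty([0,1])$ such that all Neumann equilibria of*

$$u_t=u_{xx}+g(u)+h(x)\tag{1.9}$$

*are hyperbolic, with permutation $\sigma$. Hence all Sturm attractors occur in* (1.9), *up to $C^0$ orbit equivalence, as $h$ varies.*

For example, the Sturm permutation with values $1,8,5,4,9,10,3,6,7,2,11$ describes a 3-ball attractor [FiRo23b, fig. 1.1]. It is not an involution, so no $f(u)$ realizes it. By theorem 1.3, a source term suffices.

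Our strategy has a parallel in the work of Fiedler and Rocha on meanders with three noses [FiRo23b, section 5]. They generate these meanders by a recursion, in which a whole nest of arcs is pulled across the picture, and they follow the Morse numbers through the right and left turns of this operation. Their aim is the connection graph, and they do not consider restricted nonlinearities.

We use a recursion on folds for arbitrary Sturm meanders. The new ingredient is a way to perform its steps without advection. A train of narrow travelling waves compresses all sheets below a given fold into one thin bundle. A second train then drags the fold along that bundle, and leaves the sheets above almost untouched. The proof does not use the realization theorem of [FiRo99].

Section 2 introduces the Hamiltonian maps which we allow. In section 3 we encode curves by words, and generate all Morse words by three moves. Our central result, theorem 4.1, realizes these words. Sections 4.1–4.3 deduce theorem 1.1, corollary 1.2 and theorem 1.3 from it. Section 5 constructs the waves, and section 6 proves theorem 4.1 by recursion. We close with some remaining questions in section 7.

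## 2 Admissible maps

From now on, $(u,p)$ denotes a point of the phase plane, $L=\{p=0\}$ is the horizontal axis, and $x$ plays the role of time. Smooth means $C^\infty$. A *graph* is always the graph $p=y(u)$ of a smooth function.

It is convenient to enlarge the class of mechanical Hamiltonians $\frac12p^2+V(x,u)$ slightly. We return to that class in section 4.1.

**2.1 Definition.** A smooth Hamiltonian

$$H(x,u,p)=\tfrac12a(x,u)p^2+b(x,u)p+c(x,u)\tag{2.1}$$

is *admissible* if $a\ge0$, and if $a$, $b$, $c_u$ have compact support in $(x,u)\in\mathbb R^2$. The associated *admissible map* $\Phi$ is the evolution of

$$u_x=H_p,\qquad p_x=-H_u\tag{2.2}$$

from $x=-\infty$ to $x=+\infty$. It is *supported over* an open interval $J$ if the supports of $a$, $b$, $c_u$ lie in $\mathbb R\times J$.

Since $p$ may blow up, $\Phi$ is a diffeomorphism between open subsets of the plane. If it is supported over $J$, then it preserves the strip $J\times\mathbb R$. It is the identity outside that strip and near its boundary.

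An increasing affine change of $x$ moves the support of the flow into any prescribed time interval. In particular, compositions of admissible maps are admissible.

Two types of admissible maps have $a=0$. They are the *vertical shears* and the *lifts*,

$$(u,p)\mapsto(u,p+\varphi(u)),\qquad(u,p)\mapsto\big(\psi(u),\,p/\psi'(u)\big).\tag{2.3}$$

Here $\varphi\in C_c^\infty(\mathbb R)$, and $\psi$ is a compactly supported diffeomorphism of $\mathbb R$. We call their compositions *gauges*. Conjugation by a vertical shear preserves admissibility, and it preserves the property of being supported over $J$.

## 3 Sturm permutations and fold words

By a *curve* we mean a smooth embedding $\gamma:\mathbb R\to\mathbb R^2$ which comes from $u=-\infty$ along $L$ and leaves towards $u=+\infty$ along $L$. The image of a curve under an admissible map, if defined, is again a curve.

A *fold* is a critical point of the coordinate $u$ along $\gamma$. The curve is *generic* if its folds are nondegenerate and have distinct abscissae. Local minima of $u$ have type $\subset$, and local maxima have type $\supset$. The *level* of a fold is the number of points of $\gamma$ vertically below it.

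The *word* of a generic curve lists its folds from left to right, as letters ${\subset_n}$ or ${\supset_n}$, where $n$ is the level. Between consecutive folds, the curve is a stack of disjoint graphs. The word tells how these stacks are joined. Gauges do not change the word.

The folds cut $\gamma$ into *strands*. We assign the *Morse number* $0$ to the first strand. Following $\gamma$, we add $1$ at each fold where $\gamma$ turns right, and subtract $1$ where it turns left. These numbers depend on the word only. We call the word *Morse* if they are all nonnegative.

This is the familiar cup and cap notation for plane curves, and the Morse number is the Maslov index relative to the vertical. Indeed, let $\theta$ be the continuous clockwise tangent angle, with $\theta=0$ at the left end. On a strand with Morse number $i$ we then have

$$|\theta-\pi i|<\pi/2.\tag{3.1}$$

**3.1 Lemma.** *For every Sturm permutation $\sigma\in S_N$ there is a Morse word with the following property. Every generic curve $\gamma$ with this word admits a graph $p=\ell(u)$ such that*

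*(i) $\ell=1$ near $-\infty$, and $\ell=-1$ near $+\infty$;*

*(ii) the graph meets $\gamma$ transversely, in exactly $N$ points;*

*(iii) if these points are numbered along $\gamma$, they appear from left to right in the order $\sigma(1),\dots,\sigma(N)$.*

*Proof.* Draw the semicircle meander of $\sigma$. Attach a horizontal tail at height $-1$ on the left and one at height $+1$ on the right, each by a quarter circle. The result is an embedded $C^1$ line.

By (1.5), its tangent angle at the $j$-th crossing is $\theta=\pi i_j-\pi/2$. The angle is monotone along each circular arc. The Morse property of $\sigma$ therefore gives $\theta\ge-\pi/2$ everywhere.

The linear map $(u,p)\mapsto(u+p,p)$ fixes $L$ pointwise and improves this bound to $\theta\ge-\pi/4$. A $C^1$-small perturbation makes the line smooth and generic, and keeps $\theta>-\pi/2$. We may assume that no crossing has the abscissa of a fold.

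Finally apply $(u,p)\mapsto(u,p+\ell(u))$, with any smooth $\ell$ satisfying (i). We obtain one generic curve which satisfies (i)–(iii). Its word is Morse, by (3.1).

Any other curve with the same word has the same stacks of graphs, joined in the same way. Draw a new graph $\ell$ through the corresponding gaps of these stacks. Let it pass the corresponding folds on the same side, and cross the corresponding strands in the same order. Then (i)–(iii) hold again. ⋈

We now introduce three *moves* on words. The letter $X$ stands for either type of fold.

$$\begin{aligned}
&\text{insertion:}&&\emptyset\ \longrightarrow\ {\subset_n}\,{\supset_{n+1}}\,,\\
&\text{advance:}&&X_m\,{\subset_n}\ \longrightarrow\ {\subset_n}\,X_{m+2}&&\text{for }m\ge n,\\
&\text{retreat:}&&X_m\,{\supset_n}\ \longrightarrow\ {\supset_n}\,X_{m-2}&&\text{for }m\ge n+2.
\end{aligned}\tag{3.2}$$

Insertion is allowed wherever the stack has at least $n+1$ graphs. It puts a zigzag, shaped like the letter Z, into graph number $n+1$ from below. In the other two moves, a lower fold travels to the left and passes underneath its neighbor.

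**3.2 Lemma.** *Every Morse word arises from the empty word by finitely many moves* (3.2).

*Proof.* We use induction on the number of folds. Take a generic curve with a nonempty Morse word, and a strand $S$ with maximal Morse number $i$. Then $i\ge1$. The first and last strands have Morse number $0$, because an embedded curve with our ends has total turning zero.

Hence the curve enters $S$ by a right turn and leaves $S$ by a left turn. For either orientation of $S$, this means that $S$ is the upper branch of a fold $P$ of type $\subset$, and the lower branch of a fold $Q$ of type $\supset$.

Consider the folds over the closed $u$-range of $S$. Call $P$, and all folds below $S$, *lower*. Call $Q$, and all folds above $S$, *upper*. From left to right, the list starts with a lower fold and ends with an upper fold. If it has more than two entries, then some lower fold $Y$ is immediately followed by an upper fold $X$, where $(Y,X)\ne(P,Q)$.

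Take an interval which contains the abscissae of $Y$ and $X$ in its interior, but no other fold abscissa. Over this interval there is a graph which avoids the curve, passes above $Y$, and passes below $X$. Indeed, follow $S$ slightly above if $X\ne Q$, and slightly below if $X=Q$.

Slide the part of the curve above this graph along the graph, by a compactly supported diffeomorphism of the interval, until $X$ lies to the left of $Y$. The succession of turns along the curve does not change.

Now let $m,n$ be the levels of $X,Y$. Let $k$ count the points below the separating graph, at an abscissa between the two folds. Then $m\ge k$. Moreover $k\ge n$ if $Y$ has type $\subset$, and $k\ge n+2$ if $Y$ has type $\supset$. Undoing the slide is therefore an advance or a retreat.

Each slide reduces the number of pairs, over $S$, in which a lower fold precedes an upper fold. After finitely many slides, $P$ and $Q$ are adjacent letters ${\subset_n}\,{\supset_{n+1}}$. Straightening this zigzag undoes an insertion. It replaces three successive Morse numbers $i-1,i,i-1$ by $i-1$. The shorter word is Morse, and the induction hypothesis applies. ⋈

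## 4 Realization of fold words

All results of section 1 are consequences of the following theorem.

**4.1 Theorem.** *For every Morse word there is an admissible map $\Phi$, defined on $L$, such that $\Phi(L)$ is a generic curve with that word.*

We postpone the proof to section 6. In the deductions below we use two standard facts about $f=f(x,u)$.

*Confinement.* If $uf(x,u)<0$ for $|u|\ge R$, then all equilibria satisfy $|v|<R$. Indeed, $f=-v_{xx}\ge0$ at a maximum of $v$, also at a Neumann boundary. Minima are analogous.

*Persistence.* Suppose $f$ and $\tilde f$ both satisfy this sign condition, and the equilibria of $f$ are hyperbolic. If their shooting curves are sufficiently $C^1$-close for $|s|\le R$, then the equilibria of $\tilde f$ are hyperbolic and $\sigma_{\tilde f}=\sigma_f$. This follows from confinement and transversality.

### 4.1 Proof of theorem 1.1

Apply theorem 4.1 to the word of lemma 3.1, and let $\ell$ be the graph which that lemma provides for $\Phi(L)$. Let the Hamiltonian of $\Phi$ act during $0<x<\frac12$. Add the term $\rho(x)\int_0^u\ell$, where $\rho\ge0$ is smooth, has integral $1$, and is supported in $(\frac12,1)$.

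The resulting Hamiltonian has the form (2.1). Its evolution over $0\le x\le1$ is $\Phi$, followed by $p\mapsto p-\ell(u)$. Therefore the image of $L$ crosses $L$ transversely, with permutation $\sigma$. For some $R_0$, and for $\pm u\ge R_0$, we have $a=b=0$ and $c_u=\mp\rho(x)$.

Replace $a$ by $a+\varepsilon$, with $0<\varepsilon<1$. A trajectory which starts at $(s,0)$ with $\pm s\ge R_0+1$ stays in $\pm u\ge R_0$ and ends at height $p=\pm1$. For $|s|\le R_0+1$ and small $\varepsilon$, the trajectories exist, and their endpoints converge in $C^1$ as $\varepsilon\to0$. So transversality and the permutation persist for some fixed $\varepsilon>0$.

Next we normalize the kinetic energy by a classical point transformation. Put

$$v=\psi(x,u):=\int_0^u\big(a(x,u')+\varepsilon\big)^{-1/2}\,du',\qquad P=p/\psi_u.\tag{4.1}$$

For each $x$, the map $\psi(x,\cdot)$ is an increasing diffeomorphism of $\mathbb R$. The new Hamiltonian is $\frac12P^2+BP+C$, where $B(x,v)=\psi_x+b\psi_u$ and $C(x,v)=c(x,u)$. From $v_x=P+B$ and $P_x=-B_vP-C_v$ we obtain

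$$v_{xx}+f_0(x,v)=0,\qquad f_0:=C_v-B_x-BB_v.\tag{4.2}$$

All terms with $v_x$ have cancelled.

Near $x=0,1$ we have $a=b=0$, and hence $(v,v_x)=(u/\sqrt\varepsilon,\sqrt\varepsilon\,p)$. Thus the shooting curve of $f_0$ is transverse to the axis, with permutation $\sigma$.

It remains to achieve dissipativeness. For large $R$ and $\pm v\ge R$, the functions $B$ and $C_v$ do not depend on $v$. Therefore $f_0=f_\pm(x)$ there, and $-\int_0^1f_\pm\,dx=\pm\sqrt\varepsilon$. In particular, $M:=\sup|f_0|$ is finite.

Choose a smooth function $\vartheta$ with $v\vartheta(v)\ge0$, such that $\vartheta=0$ for $|v|\le R+2M$ and $\vartheta=v$ for large $|v|$. Replace $f_0$ by $f_0-\vartheta$. Shooting trajectories with $|v(0)|\le R+M$ do not change.

If $v(0)>R+M$, then $v_{xx}\ge-M$ as long as $v\ge0$. Hence $v>R$ on $[0,1]$, and

$$v_x(1)=\int_0^1\big(\vartheta(v)-f_+\big)\,dx\ \ge\ \sqrt\varepsilon.$$

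The same holds without $\vartheta$, and the case $v(0)<-R-M$ is symmetric. So no equilibria are gained or lost.

The function $f_0-\vartheta$ satisfies (1.3). Within the region of that sign condition, we interpolate convexly to $-v$. By confinement, this does not affect the equilibria. ⋈

### 4.2 Proof of corollary 1.2

By the results of [FuRo91, FiRo00] quoted in section 1, it suffices to realize each Sturm permutation by a dissipative polynomial. Take $f$ from theorem 1.1, with $f=-u$ for $|u|\ge R$. Choose $R_1$ such that all shooting trajectories with $|s|\le R$ stay in $|v|\le R_1-2$.

Let the polynomial $f_1$ be $C^1$-close to $f$ on $[0,1]\times[-2R_1,2R_1]$, and put

$$\tilde f=f_1-(u/R_1)^{2k+1}.$$

For large $k$, the polynomial $\tilde f$ is $C^1$-close to $f$ on $|u|\le R_1-1$. It also satisfies $u\tilde f<0$ for all $|u|\ge R$. Persistence proves the claim. ⋈

### 4.3 Proof of theorem 1.3

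We first treat a single $\sigma$. Write the nonlinearity of theorem 1.1 as $f=-v+r(x,v)$. Choose $M<R$ such that $|r|\le M$, and such that $r=0$ for $|v|\ge R$.

Any nonlinearity $-v+\tilde r$ with $|\tilde r|\le M$ satisfies the sign condition for $|v|\ge R$. Its shooting trajectories with $|s|\le R$ stay in $|v|\le R_1$, where $R_1\ge R$ depends on $M$ and $R$ only. Fix $D>R_1+R$.

For large $n$, we store $n$ snapshots of $r$ side by side:

$$g_\sigma(u):=\sum_{j=1}^n r(j/n,\,u-jD).\tag{4.3}$$

The summands have disjoint compact supports, so $|g_\sigma|\le M$ and $|g_\sigma'|\le\sup|r_v|$.

Choose a smooth function $\varphi(x)$ which is constant near $x=0$ and near $x=1$. Let $\varphi=jD$ on $((j-1)/n,j/n)$ for all $j$, except on a set of total measure at most $1/n$. Put $h_\sigma=\varphi-\varphi''$. The substitution $u=v+\varphi(x)$ transforms

$$u_t=u_{xx}-u+g_\sigma(u)+h_\sigma(x)\tag{4.4}$$

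into $v_t=v_{xx}-v+g_\sigma(v+\varphi(x))$. It preserves the boundary conditions, hyperbolicity, and the permutation.

Where $\varphi=jD$ and $|v|\le R_1$, we have $g_\sigma(v+\varphi)=r(j/n,v)$. Hence $g_\sigma(v+\varphi(x))$ converges to $r$ in $L^1\big((0,1);C^1([-R_1,R_1])\big)$ as $n\to\infty$. Gronwall's inequality, for the shooting equation and for its linearization, gives $C^1$ convergence of the shooting curves on $|s|\le R$. By persistence, (4.4) realizes $\sigma$ for large $n$.

Now enumerate all Sturm permutations as $\sigma_1,\sigma_2,\dots$, with associated functions $g_k,h_k$. Choose $\rho_k>1+\sup|g_k|+\sup|h_k|$ such that $g_k$ is supported in $(-\rho_k,\rho_k)$. Recursively choose $D_k>3\rho_k$ with $|D_j-D_k|>3(\rho_j+\rho_k)$ for $j\ne k$. Define

$$g(u):=-u+\sum_{k\ge1}g_k(u-D_k).\tag{4.5}$$

The supports are disjoint and locally finite, and $|g(u)+u|\le|u|/2$.

Take $h=h_k+D_k$ and $u=D_k+w$. The nonlinearity of (1.9) becomes

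$$-w+g_k(w)+h_k(x)+\sum_{j\ne k}g_j(w+D_k-D_j).$$

On the support of the $j$-th term of the sum we have $|w|>\rho_j+\rho_k$. Therefore the sign condition holds for $|w|\ge\rho_k$, with or without the sum. For $|w|\le\rho_k$, the sum vanishes. By confinement, the equilibria and their linearizations are those of (4.4) for $\sigma_k$. ⋈

## 5 Waves along a floor

This section provides the analytic tool for theorem 4.1. We keep one graph exactly invariant, and call it the *floor*. Above the floor, we approximate two Hamiltonian flows which are not available as admissible flows with that floor.

Let the floor $p=y(u)$ be given over a compact interval $I$, and put

$$q:=p-y(u).\tag{5.1}$$

Let $\chi\ge0$ be smooth, with support in the interior of $I$. Consider the Hamiltonians

$$-\chi(u)\,\Lambda(q),\qquad\Lambda(q)=1\quad\text{or}\quad\Lambda(q)=\sqrt q,\tag{5.2}$$

on the region $\{u\in I,\ q>0\}$. Let $\Psi$ be the time-one map, defined for those points whose trajectories stay in this region. For $u\notin I$ we extend $\Psi$ by the identity.

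The following proof combines two classical devices. We use a position as the independent variable, as in [Ar89, §45]. We then iterate short flows, as in geometric control theory [Ju97].

**5.1 Lemma.** *Let $\Psi$ be defined on a compact set $K$. Then there are admissible maps, supported over the interior of $I$ and defined on $K$ and on the floor, which map the floor onto itself and are arbitrarily $C^2$-close to $\Psi$ on $K$.*

*Proof.* After conjugation by a vertical shear, we may assume $y=0$. Fix constants $\alpha>0$ and $\beta\in\mathbb R$. For $0\le r\le1$ put

$$F_r(p)=(1-r)p+r(\alpha p^2+\beta p).$$

For each $E>0$, the equation $F_r(p)=E$ has exactly one positive solution $p=P_r(E)$, and $F_r'>0$ there. Thus $P_r(E)$ is smooth in $(r,E)$, and $P_0(E)=E$.

*A single wave.* Let $r=r(\tau,\xi)\in[0,1]$ be smooth, with compact support in $\operatorname{int}I\times(-R,R)$. Define

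$$H_\varepsilon(x,u,p)=F_{r(\tau,\xi)}(p)-p,\qquad\tau=-x,\quad\xi=(u+x)/\varepsilon.\tag{5.3}$$

This is a wave of width $O(\varepsilon)$ which travels to the left. Since $u=\tau+\varepsilon\xi$, it is admissible and supported over $\operatorname{int}I$, for small $\varepsilon>0$. The axis $p=0$ is invariant.

Write $F=F_{r(\tau,\xi)}(p)$, and let $E$ denote its value along a trajectory. Hamilton's equations give

$$\varepsilon\,\xi_x=F_p,\qquad E_x=-F_\tau.$$

On the branch $p=P(\tau,\xi,E):=P_{r(\tau,\xi)}(E)$ we have $F_p>0$, $F_pP_E=1$, and $F_\tau=-F_pP_\tau$. So we may use $\xi$ as the independent variable:

$$\frac{du}{d\xi}=\varepsilon\big(1-P_E(u-\varepsilon\xi,\xi,E)\big),\qquad\frac{dE}{d\xi}=\varepsilon\,P_\tau(u-\varepsilon\xi,\xi,E).\tag{5.4}$$

For $|\xi|\ge R$, the point $(u,p)$ is at rest and $E=p$. For initial points in a compact subset of $\{p>0\}$ and small $\varepsilon$, the solutions of (5.4) stay in $E>0$ on $[-R,R]$. They depend smoothly on $\varepsilon$, including $\varepsilon=0$.

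The admissible map of (5.3) therefore has the expansion $\mathrm{id}+\varepsilon X_G+O(\varepsilon^2)$, with all derivatives, locally uniformly in $p>0$. Here $X_G=(G_p,-G_u)$ is the Hamiltonian vector field of

$$G(u,p)=-\int_{\mathbb R}\big(P_{r(u,\xi)}(p)-p\big)\,d\xi.\tag{5.5}$$

*A train of waves.* Compose this map with the time-$\varepsilon$ map of $-\chi(u)p$. The latter is a lift, and it preserves the axis. Take $\varepsilon=1/n$ and iterate $n$ times.

The iterates are admissible and preserve the axis. They converge in $C^2$ to the time-one map of $G-\chi p$, on compact subsets of its domain in $\{p>0\}$. This is the convergence of Euler's method, applied to the equation together with its first two variational equations.

*Choice of the profile.* It remains to approximate (5.2) by Hamiltonians $G-\chi p$, locally uniformly in $p>0$ and with all derivatives. Take

$$r(\tau,\xi)=\rho(\tau)\,k\Big(\frac{\xi}{\chi(\tau)+\eta}\Big),\qquad\eta>0.$$

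Here $\rho\in C_c^\infty(\operatorname{int}I)$ and $k\in C_c^\infty(\mathbb R)$ take values in $[0,1]$, and $\rho=1$ on the support of $\chi$. Then

$$G=-(\chi(u)+\eta)\int\big(P_{\rho(u)k(z)}(p)-p\big)\,dz.$$

Let $\eta\to0$. Then let $k$ tend to the indicator function of $[0,1]$, in $L^1$. In these limits,

$$G-\chi p\ \longrightarrow\ -\chi(u)P_1(p).$$

For $(\alpha,\beta)=(1,0)$ we have $P_1(p)=\sqrt p$. For $\beta=-\alpha$ we have $P_1(p)=\frac12+\sqrt{\frac14+p/\alpha}$, which tends to $1$ as $\alpha\to\infty$. This proves both cases. ⋈

Lemma 5.1 treats one floor. A curve, however, may have many sheets below the fold which we want to move. We compress them into a bundle so thin that it behaves like a single floor.

Let $J$ be a bounded open interval whose endpoints are not fold abscissae of $\gamma$. A *splitting* $(y_1,\dots,y_n;K)$ of $\gamma$ over $J$ decomposes the part of $\gamma$ over $\bar J$ into $n\ge0$ graphs $y_1<\dots<y_n$ over $\bar J$ and a compact remainder $K$ above them. "Above" and "below" are always meant strictly.

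Suppose an admissible map is supported over $J$, is defined on $\gamma$, and sends the $n$ graphs to graphs. Then it sends the splitting to a splitting. Indeed, every arc of $K$ reaches the boundary of the strip, where the map is the identity.

**5.2 Lemma.** *Consider a splitting with $n\ge1$, and a compact interval $I\subset J$. Let $0\le\chi\in C_c^\infty(J)$, and assume that $\tilde y:=y_n-\chi'$ lies below $K$. Then there are admissible maps, supported over $J$ and defined on $\gamma$, which send all $n$ graphs to graphs and satisfy the following, to any prescribed $C^2$ accuracy:*

*(i) on $K$, the map is close to the identity;*

*(ii) the image of $y_n$ is close to $\tilde y$ over $\bar J$;*

*(iii) the images of $y_1,\dots,y_{n-1}$ are close to $\tilde y$ over $I$.*

*Proof.* Choose a compact interval $I'\subset J$ whose interior contains $I$ and the support of $\chi$. Use $y_n$ as the floor over $I'$, with $\Lambda=1$. The flow of (5.2) is $p\mapsto p+x\chi'(u)$, for $0\le x\le1$. It keeps $K$ above the floor, because $K$ lies above both $y_n$ and $\tilde y$.

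Apply lemma 5.1, and then the vertical shear $p\mapsto p-\chi'(u)$. We obtain an admissible map $\Phi_n$, supported over $\operatorname{int}I'$. It is close to the identity on $K$, and it maps the graph $y_n$ onto the graph $\tilde y$. This settles $n=1$.

For $n>1$ we fix $\Phi_n$ first, and use induction. For small $\eta>0$, let $\varphi_+$ be the product of $y_n-\eta-y_{n-1}>0$ with a cutoff in $C_c^\infty(J)$ which equals $1$ on $I'$. Let $\varphi_-\ge0$ be a bump with the same integral, supported in $J$ to the left of $\varphi_+$. Then

$$\chi_1(u):=\int_u^\infty(\varphi_+-\varphi_-)$$

is nonnegative and has compact support in $J$. The graph $y_{n-1}-\chi_1'$ lies below $y_n$, and it equals $y_n-\eta$ over $I'$.

Apply the induction hypothesis to $\chi_1$ and $I'$, with the graph $y_n$ included in the remainder. The resulting map hardly moves $K$ and $y_n$. Over $I'$, it brings the other graphs as $C^2$-close to $y_n$ as we wish, provided $\eta$ is small.

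The fixed diffeomorphism $\Phi_n$ sends graphs near $y_n$ over $I'$ to graphs near $\tilde y$. Outside $I'$ it is the identity. The composition therefore satisfies (i)–(iii). ⋈

The next proposition is the form in which we use the waves.

**5.3 Proposition.** *Consider a splitting $(y_1,\dots,y_n;K)$ over $J$. Let $y$ be a floor over $I=[u_-,u_+]\subset J$ which lies below $K$. If $n\ge1$, assume*

$$y(u_+)>y_n(u_+),\qquad\int_u^{u_+}(y-y_n)\ge0\quad\text{for all }u\in I.\tag{5.6}$$

*Let $\kappa>0$ and $0\le\chi\in C_c^\infty(\operatorname{int}I)$. Assume that the time-one map $\Psi$ of*

$$-2\kappa\,\chi(u)\sqrt{p-y(u)}\tag{5.7}$$

*is defined on $K$. Then there are admissible maps, supported over $J$ and defined on $\gamma$, which send the $n$ graphs to graphs and are arbitrarily $C^2$-close to $\Psi$ on $K$.*

*Proof.* Lemma 5.1 provides an admissible approximation $\Phi$ of $\Psi$ which preserves the floor. For $n=0$ we are done.

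For $n\ge1$, we extend $y-y_n$ from $I$ to a function $\varphi\in C_c^\infty(J)$ as follows. To the right of $u_+$ we cut it off within a short interval, keeping it nonnegative. By (5.6), the integral $\int_u^\infty\varphi$ is then positive on $I$. To the left of $u_-$ we cut it off within an interval so short that this integral stays positive. Further left, we add a nonpositive bump which makes the total integral zero.

If the cutoff intervals are short enough, then $y_n+\varphi$ lies below $K$. So lemma 5.2 applies to the function $u\mapsto\int_u^\infty\varphi$. It brings all $n$ graphs arbitrarily $C^2$-close to the floor over $I$, and it hardly moves $K$. The fixed map $\Phi$ then sends these graphs to graphs. ⋈

Note that (5.6) holds whenever $y>y_n$ on $I$.

## 6 Recursion of meanders

We now prove theorem 4.1. The axis $L$ has the empty word. By lemma 3.2 and induction on the number of moves, it suffices to prove the following step.

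**6.1 Proposition.** *Let $\gamma$ be any generic curve, and apply one move* (3.2) *to its word. Then some admissible map sends $\gamma$ to a generic curve with the new word.*

No assumption is made on the shape of $\gamma$. The distortions caused by earlier steps therefore do not matter.

Section 6.1 describes the common setting. Sections 6.2–6.5 treat the three moves.

### 6.1 The setting

We use proposition 5.3, with $n$ as in (3.2). Suppose the folds of $\Psi(K)$ are nondegenerate and have distinct abscissae. Then the proposition yields a generic curve whose letters over $J$ are those of $\Psi(K)$, with all levels raised by $n$. The letters outside $J$ do not change. It only remains to choose suitable floors and to compute $\Psi(K)$.

In the coordinates $(u,q)$ of (5.1), the flow of (5.7) is

$$u_x=-\kappa\chi(u)/\sqrt q,\qquad q_x=2\kappa\chi'(u)\sqrt q.\tag{6.1}$$

Let $U$ denote the abscissa of the image point under $\Psi$. For trajectories which stay in an interval where $\chi=1$, the height $q$ is constant and

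$$U=u-\kappa/\sqrt q.\tag{6.2}$$

Thus points near the floor are dragged far to the left, and the other points hardly move.

Our floors will depend on small parameters. We call a part of $K$ *tame* if, uniformly in these parameters, $q$ has a positive lower bound on it and is bounded in $C^2$ along it. On tame parts, (6.1) gives $U=u+O(\kappa)$ in $C^2$, and $q$ changes by $O(\kappa)$. For small $\kappa$, no fold is created or destroyed there.

We also need a normal form for folds. Place a fold of type $\subset$ at $u=0$. Choose a local parameter $s$ with $u=s^2$. By Whitney's theorem that smooth even functions are smooth functions of $s^2$, we can write

$$p=p_0(s^2)+s\,p_1(s^2),$$

where we may assume $p_1(0)>0$. A vertical shear removes $p_0$. The germ

$$\psi(u)=u\Big(\tfrac32\int_0^1\sqrt z\,p_1(zu)\,dz\Big)^{2/3}$$

is smooth, with $\psi'(0)>0$ and $\psi\,\psi'^2=u\,p_1^2$. Extend it to a compactly supported diffeomorphism. Its lift transforms the fold into the parabola $u=p^2$, locally. Likewise, a gauge transforms a fold of type $\supset$ into $u=-p^2$.

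### 6.2 Insertion of a zigzag

Choose an interval $J$ without folds at the place of insertion, centered at $u=0$. Split off the lowest $n$ graphs. Let $y_{n+1}$ be the lowest graph of the remainder $K$. On $I=[-2r,2r]$ take

$$y=y_{n+1}-\eta-u^2,\qquad\kappa=3\eta,$$

and let $\chi=1$ on $[-r,r]$. Fix $r$ small, and then take $\eta>0$ small. The floor lies below $K$, and above $y_n$ if $n\ge1$.

All of $K$ is tame, except for the part $|u|\le r/2$ of $y_{n+1}$. On that part, $q=\eta+u^2$ and the displacement is at most $3\sqrt\eta$. So (6.2) applies. With $z=u/\sqrt\eta$ we obtain

$$\frac{dU}{du}=1+\frac{3z}{(1+z^2)^{3/2}}.\tag{6.3}$$

For $z\ge0$ this is positive. On $z\le0$, it decreases from $1$ to its minimum $1-2/\sqrt3<0$ and then increases back to $1$. Hence there are exactly two zeros, and both are simple.

The first zero gives a fold $\supset$, and the second gives a fold $\subset$. At both of them, $q$ is decreasing along the curve. The middle strand is therefore the lower branch of $\supset$ and the upper branch of $\subset$. We have inserted the letters ${\subset_n}\,{\supset_{n+1}}$.

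### 6.3 Advance of a fold

Let the fold ${\subset_n}$ be the tip of the parabola $u=p^2$. Let its left neighbor $X_m$ have abscissa $u_X<0$. Choose an interval $J$ which contains these two fold abscissae and no others.

Since $m\ge n$, we can split off the lowest $n$ graphs over $J$. The remainder $K$ consists of the arc through the origin, which we call the *finger*, and of a rest $K'$ which contains $X_m$. Conditions on $y_n$ below are void for $n=0$.

Choose $u_-<u_*<u_X<0<u_+$ in $J$. Take $u_+$ so small that, over $[0,u_+]$, the finger is the exact parabola and $y_n<-3\sqrt{u_+}$. Let $\chi=1$ on $[u_*,u_+/2]$. Fix a graph $y_*$ over $I=[u_-,u_+]$ which lies above $y_n$ and below $K'$, and which vanishes near $[0,u_+]$.

Fix a smooth positive function $Z$ on $\mathbb R$ which is constant for $z\le-1$ and equals $2\sqrt{z+3}-3$ for $z\ge0$. For small $\delta>0$ and $0<\eta\le\delta$, put

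$$y(u)=y_*(u)-\eta-\delta Z(u/\delta^2),\qquad\kappa=\delta^2.\tag{6.4}$$

We have $\delta Z(u/\delta^2)\le2\sqrt u+\delta$ for $u\ge0$, and $\delta Z(u/\delta^2)=O(\delta)$ for $u\le0$. Hence $y>y_n$, and (5.6) holds.

*The rest $K'$.* Here $q$ has a uniform positive lower bound. Away from $u=0$, the set $K'$ is tame. Near $u=0$, it consists of graphs with $dq/du=O(1/\delta)$, because $Z'$ is bounded. There, (6.2) gives $dU/du=1+O(\delta)$. So $X_m$ remains the only fold of $\Psi(K')$, and it moves by $O(\delta^2)$.

*The finger.* Parametrize it by $(u,p)=(s^2,s)$. Then

$$q(s)=\eta+s+2\sqrt{s^2+3\delta^2}-3\delta.\tag{6.5}$$

This function is strictly convex, with minimum $\eta$ at $s=-\delta$. In particular, the floor lies below the finger. The part $s^2\ge u_+/2$ is tame. On the remaining part, consider

$$U(s)=s^2-\frac{\delta^2}{\sqrt{q(s)}},\qquad U'(s)=2s+\frac{\delta^2q'}{2q^{3/2}}.\tag{6.6}$$

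We claim that $U$ has exactly one critical point, a nondegenerate minimum. Clearly $U'<0$ for $s\le-\delta$, and $U'>0$ for $s\ge0$. On $(-\delta,0)$ we have

$$0<q'<1,\qquad q''=\frac{6\delta^2}{(s^2+3\delta^2)^{3/2}}\ge\frac3{4\delta}.$$

At a zero of $U'$, equation (6.6) gives $\delta^2q'=4|s|\,q^{3/2}\le4\delta q^{3/2}$. Therefore $q'^2/q\le(4/\delta)^{2/3}$. For small $\delta$, independently of $\eta$, it follows that

$$U''=2+\frac{\delta^2}{2q^{3/2}}\Big(q''-\frac{3q'^2}{2q}\Big)>0$$

at every zero of $U'$. This proves the claim.

The minimal value of $U$ depends continuously on $\eta$. It is $O(\delta^{3/2})$ for $\eta=\delta$, and it tends to $-\infty$ as $\eta\to0$. Choose $\eta$ such that it equals $u_*$. Then all trajectories in question stay in $[u_*,u_+/2]$, where $\chi=1$. So $\Psi$ is defined on the finger and is indeed given by (6.6).

The tip of the finger now lies to the left of $X_m$. Finger points which arrive in $u\le u_X/2$ have $q=O(\delta^4)$, by (6.2). They therefore lie below $\Psi(K')$. The new letters are ${\subset_n}\,X_{m+2}$.

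### 6.4 Retreat of a fold, step 1: thinning the finger

Let the fold ${\supset_n}$ be the tip of the parabola $u=-p^2$. Again, let its left neighbor $X_m$ have abscissa $u_X<0$, and let $J$ contain no further fold abscissae.

Since $m\ge n+2$, the two branches of the finger are graphs $y_{n+1}<y_{n+2}$ over $\bar J\cap\{u<0\}$. Below them lie $n$ graphs over $\bar J$. Above them lies the rest $K'$, which contains $X_m$.

Choose points

$$u_-<u_1<u_*<u_X<0<u_+$$

in $J$. Take $u_+$ so small that, over $[0,u_+]$, the axis lies above $y_n$ and below $K'$.

Fix a smooth nonincreasing cutoff $\rho$, with $\rho=1$ on $[0,\frac14]$ and $\rho=0$ on $[1,\infty)$. For small $\delta>0$ and $u\le0$, define

$$w(u)=\int_0^{-u}\frac{\rho(z/\delta^2)}{2\sqrt z}\,dz.\tag{6.7}$$

Then $w\le\min\{\delta,\sqrt{-u}\}$. We have $w=\sqrt{-u}$ for $u\ge-\delta^2/4$, and $w$ is constant for $u\le-\delta^2$. Moreover $w'\le0$, and $|w'|$ is nondecreasing in $u$.

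We want to replace the lower branch by $y_{n+2}-2w$ over $[u_-,0)$. For small $\delta$, the difference $y_{n+2}-2w-y_{n+1}$ is nonnegative there. It vanishes for $u\ge-\delta^2/4$. Cut it off to the left of $u_-$, and compensate its integral by a nonpositive bump further left.

The new lower branch then has the form required in lemma 5.2, for the splitting with $n+1$ graphs over $J\cap\{u<-\delta^2/8\}$. Let $K_\delta$ be the union of $K'$ and the thinned finger.

By that lemma, admissible maps send $\gamma$ to curves with splittings $(\tilde y_1,\dots,\tilde y_n;\tilde K)$ over $J$ such that

$$\tilde K\text{ is arbitrarily }C^2\text{-close to }K_\delta,\qquad\tilde y_n=y_n\quad\text{for }u\ge0.\tag{6.8}$$

### 6.5 Retreat of a fold, step 2: dragging the finger

Define the midline $\mu=y_{n+2}-w$ for $u<0$, and $\mu=0$ for $u\ge0$. It is smooth, because it vanishes for $u\ge-\delta^2/4$. By (6.7), we have $\mu'\le0$ on a neighborhood of $u=0$ which does not depend on $\delta$. Away from $u=0$, the midline is bounded in $C^2$, uniformly in $\delta$.

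Since $u_1<u_*$, there is a smooth function $D\ge0$ on $I=[u_-,u_+]$ such that

$$D=0\ \text{ for }u\le u_1,\qquad D'<1,\qquad D=|u_*|\ \text{ near }[0,u_+].$$

Let $\chi=1$ near $[u_1,0]$. With a constant $\nu>0$, put

$$d=\nu+D,\qquad e=\kappa^2/d^2,\qquad y=\mu-e.\tag{6.9}$$

We choose $\nu$ small first, then $\kappa$, then $\delta$, and finally the error in (6.8). The two branches of the thinned finger have heights $q=e\pm w$ above the floor $y$. In particular, the floor lies below $K_\delta$, and hence below $\tilde K$.

*Condition* (5.6). On $[0,u_+]$, the difference $y-\tilde y_n=-e-y_n$ has a positive lower bound, independently of small $\kappa$ and $\delta$. On $[u_-,0]$, the graph $\tilde y_n$ lies below the finger, so $y-\tilde y_n\ge-O(\kappa^2)$. Thus (5.6) holds for small $\kappa$.

Nondegenerate folds, their order and their levels persist under small $C^2$ perturbations. By (6.8), it therefore suffices to compute $\Psi(K_\delta)$.

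*The rest $K'$.* Here $q$ has a uniform positive lower bound, and $K'$ is tame away from $u=0$. Near $u=0$, it consists of graphs on which $dq/du$ is uniformly bounded below, because $\mu'\le0$. There,

$$\frac{dU}{du}=1+\frac{\kappa}{2q^{3/2}}\frac{dq}{du}\ \ge\ 1-O(\kappa)>0.$$

So $X_m$ remains the only fold of $\Psi(K')$, and it moves by $O(\kappa)$.

*The finger over $[u_-,u_1]$.* Both branches have constant height. In the variable $r=\nu\sqrt q/\kappa$ they are horizontal lines near $r=1$. System (6.1) becomes

$$u_x=-\nu\chi(u)/r,\qquad r_x=\nu\chi'(u).$$

Near $r=1$, its time-one map is $O(\nu)$-close to the identity in $C^2$, independently of $\kappa$ and $\delta$. For small $\nu$, no fold arises. We also take $\nu$ so small that $\chi=1$ on $[u_1-2\nu,0]$.

*The finger over $[u_1,-\delta^2]$.* Here $w$ is a constant of size at most $\delta$. As $\delta\to0$, the functions

$$U_\pm=u-\kappa/\sqrt{e\pm w}\tag{6.10}$$

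approach $u-d(u)$ in $C^1$. Since $d'<1$, no fold arises.

On all of $[u_1,0]$, the functions $U_\pm$ approach $u-d(u)\ge u_1-\nu$ uniformly. The trajectories therefore stay where $\chi=1$, which justifies the use of (6.2).

*The finger over $[-\delta^2,0]$.* Here $e$ is constant. For $u<0$, equation (6.10) gives

$$U_-'=1+\frac{\kappa|w'|}{2(e-w)^{3/2}},\qquad U_+'=1-\frac{\kappa|w'|}{2(e+w)^{3/2}}.\tag{6.11}$$

The lower branch has no fold. The term subtracted in $U_+'$ grows from $0$ to $\infty$. Its derivative is positive wherever the term is positive, because $|w'|$ is nondecreasing and $w'<0$ there. Hence $U_+'$ has exactly one zero, and this zero is simple.

The former tip is no longer a fold. Indeed, $U=-s^2-\kappa/\sqrt{e+s}$ near the tip, with $s=p$, and this has nonzero derivative at $s=0$.

Altogether, the image of the finger has a single fold. It is nondegenerate, of type $\supset$, and its abscissa is close to $-d(0)=u_*-\nu<u_X$. Over $I$, the image of the finger has $q=O(\kappa^2)$, so it lies below $\Psi(K')$. The new letters are ${\supset_n}\,X_{m-2}$.

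This proves proposition 6.1, and completes the proof of theorem 4.1. ⋈

## 7 Discussion: suspensions and smaller classes

We have shown that reaction and diffusion alone produce all Sturm permutations. Every construction of Sturm attractors from meanders therefore applies to (1.7) and (1.9). This includes the 3-nose balls of [FiRo23a, FiRo23b], with their time-reversible connection graphs.

Our methods are related to approximation results for Hamiltonian maps. Berger and Turaev [BeTu22] approximate Hamiltonian diffeomorphisms by compositions of horizontal and vertical shears. Kazandjian, Pozzoli and Sigalotti [KaPoSi25] use this result to study approximate controllability for mechanical Hamiltonians.

Approximation of a time-one map on a bounded set is not enough for theorem 1.1, because it does not count full rotations of the phase plane. For a dissipative shooting curve, these rotations matter. A half rotation corresponds to a meander suspension, which adds two equilibria and raises all previous Morse indices by one [FiRo23a, section 3]. Our recursion controls the whole curve, including its ends. It creates exactly the prescribed folds and needs no suspension.

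The construction is qualitative. Each move involves several nested limits, and we obtain no useful bound on the size of $f$, or on the degree of the polynomial in corollary 1.2. We do not know whether some fixed degree in $u$ suffices for all Sturm permutations. The universal function $g$ of theorem 1.3 is made for its purpose, and we make no claim for a prescribed reaction term such as a cubic.

We also leave open the class $u_t=(a(x)u_x)_x+g(u)$, with $a>0$, where only the diffusion is heterogeneous. There every zero of $g$ is a constant equilibrium. Our construction does not respect that constraint.
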